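# Bounds on the electromagnetic transitions of bottomonium from its spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

Radiative widths of bottomonium are usually computed from a potential fitted to the masses, with no control of the error due to the assumed form of the potential. We show that for the dominant low-lying E1 transitions the fit is unnecessary. For every concave potential, the level spacings confine the dipole matrix elements to narrow intervals given in closed form. With the measured masses, the $1S$–$1P$ oscillator strength obeys $0.840\le f\le0.914$ for the spin-averaged triplets and $0.774\le f\le0.870$ for the singlets. The classical sum rules give only $1/3\le f\le1$. The lower bound requires three masses, and for a linear potential it is within 1% of the exact result. We also bound the $1D\to1P$ and $2S\to1P$ transitions from both sides. The spin-spin force is included to all orders. In the nonrelativistic dipole approximation with $m_b=4.757$ GeV, we obtain $\Gamma[h_b(1P)\to\eta_b(1S)\gamma]=40.8$–$45.9$ keV and $\Gamma[\eta_{b2}(1D)\to h_b(1P)\gamma]=28.2$–$30.6$ keV.

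## I. INTRODUCTION

Bottomonium is the hadronic system best described by a Schrödinger equation, and most of its low-lying masses are known to a few MeV or better [1]. Much less is known about its absolute decay rates. For the $1P$ and $1D$ states no radiative width has been measured directly. Their total widths are inferred by dividing a calculated electric dipole (E1) width by a branching ratio, so the reliability of that calculation matters.

Many potential models have been applied to the problem [2–6]. In particular, Deng, Liu, Gui and Zhong [2] fitted a screened potential, solved it with the spin-dependent forces included nonperturbatively, and calculated the electromagnetic (EM) transitions. These models describe the spectrum comparably well, but their widths differ. The predictions run from 36 to 53 keV for $h_b(1P)\to\eta_b(1S)\gamma$, and from 17 to 37 keV for $\eta_{b2}(1D)\to h_b(1P)\gamma$. For the first decay, weakly coupled potential NRQCD gives $63(6)$ keV [7] and lattice QCD gives $46.0(4.8)$ keV [8]. One can reduce the dependence on an ansatz by reconstructing the potential [9,10] or by sampling it [11]. Neither approach gives an interval valid for all admissible potentials.

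The closest earlier results of that kind come from dipole sum rules. Jackson [12] bounded the $1P\to1S$ widths with the Thomas-Reiche-Kuhn and Wigner-Kirkwood rules (see also Ref. [13]). From masses alone, these rules place the oscillator strength $f$ between $1/3$ and $1$. The lower limit can be raised with a measured $2S\to1P$ width, but none is available for the singlets. Shape conditions on the potential have given many inequalities for levels, radii and wave functions at the origin [14–16]. A shape condition alone cannot help much here, since the Coulomb potential is concave and has $f=0.416$. We know of no earlier result that fixes an E1 matrix element to a few percent from the masses alone.

In this work we obtain such a result by combining concavity with the level spacings. Concavity is a natural assumption, because Bachas proved it for the static potential of lattice gauge theory [17]. We use it to close a moment problem for the dipole strength, which gives a lower bound. An off-diagonal sum rule then gives an upper bound. The sum rules themselves are known [18,19]. Bounding a measure with polynomials is a classical method [20], and off-diagonal sum rules have been used in nonlinear optics [21]. The new results are the inequalities (7), (11) and (13) and the intervals that follow from them.

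Section II specifies the class of potentials and the masses used. Section III derives the bounds and applies them to each transition. Section IV is a summary, and the sum rules are derived in the Appendix.

## II. MASS SPECTRUM

For a given total quark spin, the radial Hamiltonian is

$$
H_L=\frac1m\left[-\frac{d^2}{dr^2}+\frac{L(L+1)}{r^2}\right]+V(r), \tag{1}
$$

where $m=m_b$ is twice the reduced mass. Its discrete levels are $E_{nL}$, with real normalized wave functions $u_{nL}$ vanishing at the origin. A continuum above these levels is allowed.

We take $V$ to be twice continuously differentiable for $r>0$ and bounded below at large $r$. At the origin it is at most Coulombic, meaning that $rV$, $r^2V'$ and $r^3V''$ stay bounded. The only assumption on its shape is

$$
V''(r)\le0 . \tag{2}
$$

The spin-spin interaction is part of $V$. The singlet and triplet potentials are therefore different functions, and no relation between them is imposed. For the singlets, the spin-orbit and tensor terms vanish and Eq. (1) is the complete Hamiltonian. For the triplets, the first-order effects of these terms on masses and amplitudes cancel in the $(2J+1)$-weighted average. We apply Eq. (1) to such averages.

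The class includes the Cornell, logarithmic and screened potentials. It also includes both central potentials of Ref. [2], which contain a smeared hyperfine term $sAe^{-\sigma^2r^2}$ with $s=1/4$ or $-3/4$. With $t=\sigma r$, they satisfy

$$
r^3V''=-\tfrac83\alpha_s-b\mu r^3e^{-\mu r}+\frac{sA}{\sigma}\,t^3(4t^2-2)e^{-t^2}.
$$

The parameters of Ref. [2] give $A/\sigma=0.314$, and the function of $t$ lies between $-0.10$ and $2.63$. The last term is thus below $0.21$, while $8\alpha_s/3=0.98$.

The masses are listed in Table I. Two inputs go beyond direct measurement. First, we place the $1D$ triplet centroid and $\eta_{b2}(1D)$ at the measured mass of $\Upsilon_2(1D)$. In Refs. [2,4–6] the three differ by at most 2 MeV. Second, we assume that $\eta_b(3S)$ is not lighter than $h_b(2P)$. The same models put it about 70 MeV higher. Neither input enters the lower bounds for $1P\to1S$.

**TABLE I.** Input masses in MeV [1]. The triplet $P$-wave entries are centroids.

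| | $1S$ | $1P$ | $2S$ | $1D$ | $2P$ | $3S$ |
|---|---|---|---|---|---|---|
| Triplet | 9460.4 | 9899.9 | 10023.4 | 10163.7 | 10260.2 | 10355.1 |
| Singlet | 9398.7 | 9899.3 | 9999.0 | 10163.7 | 10259.8 | $\ge10259.8$ |

## III. ELECTROMAGNETIC TRANSITIONS

In the dipole approximation, the width for emitting a photon of energy $k$ is

$$
\Gamma=\tfrac43\,\alpha e_b^2\,C\,k^3X^2,\qquad X=\int_0^\infty u_f\,r\,u_i\,dr . \tag{3}
$$

The angular factor $C$ is $1/3$ for $P\to S$, $(2J+1)/9$ for $^3S_1\to{}^3P_J$, $1$ for $^1S_0\to{}^1P_1$, and $2/5$ for $^1D_2\to{}^1P_1$.

Let $u=u_{1L}$ be the lowest state with orbital angular momentum $L\ge1$. Its dipole strength in the channels $L\pm1$ is described by two positive measures,

$$
dw_\pm(e)=m\sum_n\langle u_{n,L\pm1}|r|u\rangle^2\,\delta(e-E_{n,L\pm1}+E_{1L})\,de ,
$$

where the sum includes any continuum. As shown in the Appendix, the moments $M_j^\pm=\int e^j\,dw_\pm$ obey

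$$
\begin{aligned}
M_0^-&=M_0^+=m\langle r^2\rangle, & M_2^-&=M_2^+,\\
M_1^-&=-(2L-1), & M_1^+&=2L+3,
\end{aligned}\tag{4}
$$

and

$$
(L+1)M_3^-+LM_3^+=\frac{2(2L+1)}{m}\langle V''\rangle\le0 . \tag{5}
$$

The classical bounds use only the first moments. Equation (5) adds a limit on how much strength can lie at high energy. It is the only place where the sign of $V''$ is used.

### A. Lower bound from three masses

Define the spacings

$$
\omega_L=E_{1L}-E_{1,L-1},\qquad \delta_L=E_{2,L-1}-E_{1L},
$$

both of which are positive for the levels of Table I. Choose any positive numbers $\eta,\xi,\rho$ such that

$$
L\eta^2\rho\le(L+1)\delta_L\xi^2,\qquad L(\rho-2\eta)\le(L+1)(2\xi+\delta_L). \tag{6}
$$

Then, for every potential in our class, $X=\langle u_{1,L-1}|r|u_{1L}\rangle$ satisfies

$$
mX^2\ge N_L\equiv\frac{(2L-1)(L+1)(\xi^2+2\delta_L\xi)+L(2L+3)(2\eta\rho-\eta^2)}{(L+1)(\omega_L+\delta_L)(\omega_L+\xi)^2}. \tag{7}
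$$

To prove this, introduce the cubic polynomials

$$
p_-(e)=(L+1)(e-\delta_L)(e-\xi)^2,\qquad p_+(e)=L(e-\eta)^2(e+\rho),
$$

and estimate $I=\int p_-\,dw_-+\int p_+\,dw_+$ in two ways.

Since $H_{L+1}\ge H_L\ge E_{1L}$, the measure $w_+$ is supported on $e\ge0$, where $p_+\ge0$. The measure $w_-$ has weight $mX^2$ at $e=-\omega_L$. The rest of it lies at $e\ge\delta_L$, where $p_-\ge0$. Therefore

$$
I\ge-mX^2(L+1)(\omega_L+\delta_L)(\omega_L+\xi)^2. \tag{8}
$$

On the other hand, expanding the polynomials and using Eq. (4) gives

$$
\begin{aligned}
I={}&(L+1)M_3^-+LM_3^+\\
&+\left[L(\rho-2\eta)-(L+1)(2\xi+\delta_L)\right]M_2^+\\
&+\left[L\eta^2\rho-(L+1)\delta_L\xi^2\right]M_0^+\\
&-(2L-1)(L+1)(\xi^2+2\delta_L\xi)-L(2L+3)(2\eta\rho-\eta^2).
\end{aligned}\tag{9}
$$

The first line is nonpositive by Eq. (5). The second and third are nonpositive by Eq. (6), because even moments are positive. Hence $I$ is at most the last line, and comparison with Eq. (8) proves Eq. (7).

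The numbers $\eta,\xi,\rho$ are not model parameters, since every choice satisfying Eq. (6) gives a valid bound. Our choices are listed in Table II, where each row can be checked by substitution.

**TABLE II.** Evaluation of Eq. (7). Energies are in GeV and $N_L$, rounded down, is in GeV$^{-1}$. The last row is dimensionless.

| Case | $L$ | $\omega_L$ | $\delta_L$ | $\eta$ | $\xi$ | $\rho$ | $N_L$ |
|---|---|---|---|---|---|---|---|
| Triplet $1P$ | 1 | 0.4395 | 0.1235 | 0.29 | 1.545 | 7.007 | 5.736 |
| Singlet $1P$ | 1 | 0.5006 | 0.0997 | 0.29 | 1.864 | 8.235 | 4.640 |
| Triplet $1D$ | 2 | 0.2638 | 0.0965 | 0.21 | 1.075 | 3.789 | 17.51 |
| Singlet $1D$ | 2 | 0.2644 | 0.0961 | 0.21 | 1.078 | 3.798 | 17.46 |
| Singlet $1P$, levels of Ref. [2] | 1 | 0.519 | 0.081 | 0.28 | 2.103 | 9.134 | 4.207 |
| $V=r$, $m=1$ | 1 | 1.0232 | 0.7266 | 0.90 | 2.864 | 14.70 | 2.892 |

The last row tests the sharpness of the bound. The linear potential has $E_{1S}=2.3381$, $E_{1P}=3.3613$ and $E_{2S}=4.0879$ [22]. Completeness requires $X^2\le\langle r^2\rangle_{1S}=8E_{1S}^2/15=2.916$. The lower bound $2.892$ is therefore within 1% of the exact value.

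### B. Upper bound

From now on we write $\omega=\omega_1$, $\delta=\delta_1$ and $\Omega=E_{2P}-E_{1P}$, with $\Omega>\delta$. Let $x_i=\langle u_{iS}|r|u_{1P}\rangle$, and define

$$
F=m\omega x_1^2=3f,\qquad G=m\delta x_2^2 . \tag{10}
$$

The Thomas-Reiche-Kuhn bound is $F\le3$. It can be strengthened to

$$
F\le\frac{3(3+G)}{3+(1+\gamma)G},\qquad
\gamma=\frac{(\omega-\delta)^2}{4\omega\delta}\left[1-\left(\frac{\omega+\delta}{2\Omega+\omega-\delta}\right)^2\right]. \tag{11}
$$

The reason is that the $1P$ state contributes to the off-diagonal $1S$–$2S$ sum rule, whose total is zero. The higher $P$ states must cancel this contribution, and in doing so they take part of the $1S$ strength.

To derive Eq. (11), put $a_i=E_{iS}$ and $\bar a_{ij}=(a_i+a_j)/2$. The functions $\chi_i=ru_{iS}-x_iu_{1P}$ are orthogonal to $u_{1P}$, so they lie in the subspace where $H_1\ge E_{2P}$. By Eq. (A4),

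$$
K_{ij}\equiv m\langle\chi_i|H_1-\bar a_{ij}|\chi_j\rangle=3\delta_{ij}-m(E_{1P}-\bar a_{ij})x_ix_j .
$$

Thus

$$
K_{11}=3-F,\qquad K_{22}=3+G,\qquad K_{12}^2=\frac{(\omega-\delta)^2}{4\omega\delta}FG .
$$

For $E>a_2$, write $E-\bar a_{12}=g(E)\sqrt{(E-a_1)(E-a_2)}$. Then

$$
g(E)^{-2}=1-\frac{(a_2-a_1)^2}{4(E-\bar a_{12})^2},
$$

so $g$ is decreasing. The Cauchy-Schwarz inequality gives

$$
|K_{12}|=m\left|\left\langle(H_1-a_1)^{1/2}\chi_1\middle|g(H_1)\middle|(H_1-a_2)^{1/2}\chi_2\right\rangle\right|\le g(E_{2P})\sqrt{K_{11}K_{22}} . \tag{12}
$$

Since $2(E_{2P}-\bar a_{12})=2\Omega+\omega-\delta$, this reads $\gamma FG\le(3-F)(3+G)$, which is Eq. (11).

To use Eq. (11) we need a lower bound on $G$. Take $\Delta$ with $\delta<\Delta\le E_{3S}-E_{1P}$. The rule $M_1^-=-1$ for the $1P$ state shows that the $S$ states above $2S$ contribute $F-1-G\ge0$ to the first moment. They therefore contribute at most $(F-1-G)/\Delta$ to $M_0^-$. Moreover, $M_0^-=M_0^+$ is at least the weight of the $1D$ state, which is at least $N_2$ by Eq. (7). Hence

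$$
N_2\le\frac F\omega+\frac G\delta+\frac{F-1-G}{\Delta},
$$

or

$$
G\ge\frac{N_2+\Delta^{-1}-F(\omega^{-1}+\Delta^{-1})}{\delta^{-1}-\Delta^{-1}} . \tag{13}
$$

The remaining upper limits are elementary. The rule $M_1^+=5$ gives $M_0^+\le5/\omega_2$. Together with $F\ge1+G$ and $F/\omega+G/\delta\le M_0^-$, it yields

$$
m\langle u_{1P}|r|u_{1D}\rangle^2\le\frac5{\omega_2},\qquad mx_2^2\le\frac{5\omega-\omega_2}{\omega_2(\omega+\delta)} . \tag{14}
$$

We now start from $F\le3$ and apply Eqs. (13) and (11) alternately. Both right-hand sides are decreasing functions, so each step gives a valid bound.

For the triplets, $\Delta=0.4552$ GeV, $\gamma\ge0.324$ and $G\ge3.339-0.758F$. This gives

$$
G\ge1.06\Rightarrow F\le2.767\Rightarrow G\ge1.24\Rightarrow F\le2.741\Rightarrow G\ge1.26 .
$$

For the singlets, $\Delta=0.3605$ GeV, $\gamma\ge0.574$ and $G\ge2.788-0.658F$. This gives

$$
\begin{aligned}
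G\ge0.81&\Rightarrow F\le2.674\Rightarrow G\ge1.02\Rightarrow F\le2.619\\
&\Rightarrow G\ge1.06\Rightarrow F\le2.610\Rightarrow G\ge1.07 .
\end{aligned}
$$

The results are collected in Table III. They use neither a measured width nor a value of the quark mass. Table IV converts them into widths with the mass $m=4.757$ GeV of Ref. [2]. For any other mass, the widths scale as $1/m$.

**TABLE III.** Bounds on $mX^2$ in GeV$^{-1}$. The classical bounds follow from the first-moment sum rules and the ordering of the levels.

| Transition | Classical | This work |
|---|---|---|
| $1P\to1S$, triplet | 2.27–6.83 | 5.736–6.237 |
| $1P\to1S$, singlet | 1.99–6.00 | 4.640–5.214 |
| $2S\to1P$, triplet | 0–16.2 | 10.20–13.03 |
| $2S\to1P$, singlet | 0–20.1 | 10.73–14.11 |
| $1D\to1P$, triplet | 11.37–18.96 | 17.51–18.96 |
| $1D\to1P$, singlet | 11.34–18.92 | 17.46–18.92 |

**TABLE IV.** E1 widths in keV. The factor $\Gamma/X^2$, in keV GeV$^2$, follows from Eq. (3) with the physical photon energies. The model entries use their own quark masses and corrections to Eq. (3).

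| Transition | $\Gamma/X^2$ | Ref. [2] | Refs. [3–6] | This work |
|---|---|---|---|---|
| $\Upsilon(2S)\to\chi_{bJ}(1P)\gamma$, summed over $J$ | 2.116 | 5.88 | 4.4–6.5 | 4.5–5.8 |
| $\eta_b(2S)\to h_b(1P)\gamma$ | 1.055 | 3.41 | 2.5–5.6 | 2.3–3.2 |
| $\chi_{bJ}(1P)\to\Upsilon(1S)\gamma$, $(2J+1)$ average | 28.71 | 31.4 | 30.7–37.9 | 34.6–37.7 |
| $h_b(1P)\to\eta_b(1S)\gamma$ | 41.86 | 35.8 | 35.7–52.6 | 40.8–45.9 |
| $\eta_{b2}(1D)\to h_b(1P)\gamma$ | 7.685 | 30.3 | 17.2–36.5 | 28.2–30.6 |

### C. Radiative transitions of $2S$ states

The $\Upsilon(2S)$ decays provide a test, because they are measured and were not used as input. The three widths add up to $5.7\pm0.5$ keV [1], in agreement with our interval of $4.5$–$5.8$ keV. The classical sum rules give no lower limit for this transition.

For $\eta_b(2S)\to h_b(1P)\gamma$ we obtain $2.3$–$3.2$ keV. The 4 MeV error of the $\eta_b(2S)$ mass changes the phase-space factor by a further 12%.

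### D. Radiative transitions of $1P$ states

Our main result is

$$
0.840\le f_{\rm triplet}\le0.914,\qquad 0.774\le f_{\rm singlet}\le0.870 . \tag{15}
$$

The ratio of the upper to the lower limit, which is 3 for the classical bounds, falls to 1.09 and 1.12.

For $h_b(1P)\to\eta_b(1S)\gamma$, the width is $40.8$–$45.9$ keV. This agrees with the lattice value $46.0(4.8)$ keV [8]. With the measured branching ratio $52^{+6}_{-5}\%$ [1], it corresponds to a total width of $78$–$89$ keV, up to the error of that ratio.

The central value of Ref. [7], 63 keV, exceeds our upper limit by 37%. No concave potential with the spectrum of Table I can produce such an increase at this quark mass. It would have to come from effects outside Eqs. (1) and (3).

The bound also sheds light on the low value, 35.8 keV, of Ref. [2]. That fit has an $\eta_b(2S)$–$h_b(1P)$ spacing of 81 MeV instead of 100 MeV, and an $h_b(1P)$–$\eta_b(1S)$ spacing of 519 MeV instead of 501 MeV. With these levels and the recoil factor $M_f/M_i$ used there, Eq. (7) gives 35.1 keV, just below the published number. With the measured levels it gives 38.7 keV. The residual errors of the mass fit thus lower the bound by about 10%. This comparison ignores the higher orders in $kr$ retained in Ref. [2].

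### E. Radiative transitions of $1D$ states

For both spins, the $1P$–$1D$ transition exhausts at least 92% of the sum rule $M_1^+=5$, against the classical minimum of 60%. Its squared matrix element is therefore fixed to $\pm4\%$ by the $1P$, $1D$ and $2P$ masses. For the unobserved $\eta_{b2}(1D)$ we find

$$
\Gamma[\eta_{b2}(1D)\to h_b(1P)\gamma]=28.2\text{–}30.6\ {\rm keV}. \tag{16}
$$

The interval contains the values of Refs. [2,3], and it is about eight times narrower than the spread of the models.

### F. Uncertainties

The intervals are inequalities for the central masses of Table I, and they are stable under changes of these masses. Lowering $\eta_b(2S)$ by 4 MeV moves the limits on the singlet $1P\to1S$ strength by about 1% or less. Raising the $1D$ level by 3 MeV moves the $1D\to1P$ limits by less than 2%, and the upper limit on $1P\to1S$ by less than 1%.

We have not shown that one concave potential reproduces all the levels of Table I exactly. For a potential that fits them only approximately, the formulas apply with its own levels.

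The intervals cover the dependence on the shape of the potential. They do not cover the choice of $m$, relativistic corrections of relative order $v^2\sim0.1$, or coupled channels. For the triplets they also omit second-order spin-orbit and tensor effects. They should therefore not be read as full QCD error bars.

## IV. SUMMARY

We have derived two-sided bounds on the $1P\to1S$, $2S\to1P$ and $1D\to1P$ dipole matrix elements of bottomonium. They hold for every concave potential and depend only on level spacings.

(i) Three masses give the lower bound (7), which is nearly exact for a linear potential. For bottomonium it raises the minimum $1S$–$1P$ oscillator strength from $1/3$ to $0.840$ for the triplets and to $0.774$ for the singlets.

(ii) Equations (11) and (13) lower the maximum from $1$ to $0.914$ and $0.870$.

(iii) At fixed quark mass, the whole freedom in the shape of the potential changes the $1P\to1S$ and $1D\to1P$ widths by at most about $\pm4$ to $\pm6\%$. Larger differences between calculations must come from their spectra, their quark masses or their relativistic corrections.

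The method does not resolve the individual $J$ components or treat the M1 transitions. Nor does it reach strongly suppressed amplitudes such as $\Upsilon(3S)\to\chi_{bJ}(1P)\gamma$, for which explicit wave functions [2,23] are still needed.

## APPENDIX

Here we derive the sum rules (4) and (5). Equivalent channel-by-channel rules are given in Ref. [19].

Let $H_Lu=Eu$. Put $\kappa=L+1$ for $H'=H_{L+1}$, and $\kappa=-L$ for $H'=H_{L-1}$. In both cases $\kappa(\kappa-1)=L(L+1)$, and the centrifugal coefficient of $H'$ is $\kappa(\kappa+1)$. With $D=-d/dr+\kappa/r$, we have

$$
H_L=\frac1mD^\dagger D+V,\qquad H'=\frac1mDD^\dagger+V .
$$

It follows that $H'r-rH_L=2D/m$ and $H'D-DH_L=V'$. Therefore

$$
(H'-E)\,ru=\frac2m\,Du,\qquad (H'-E)\,Du=V'u . \tag{A1}
$$

At the origin $u=O(r^{L+1})$ and $u'=O(r^L)$, and at infinity both decay exponentially. For $L\ge1$, the functions $ru$, $Du$ and $V'u$ are then square integrable, and the first two vanish at $r=0$. This is the boundary condition required in the $S$ wave, and the higher partial waves need none. Hence $ru$ and $Du$ belong to the domain of $H'$, and the moments below are finite.

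By definition, $M_j=m\langle ru|(H'-E)^j|ru\rangle$, so $M_0=m\langle r^2\rangle$ in both channels. Equation (A1) gives

$$
M_1=2\int_0^\infty(-ruu'+\kappa u^2)\,dr=1+2\kappa,\qquad
M_2=\frac4m\|Du\|^2=4\langle E-V\rangle . \tag{A2}
$$

These relations are Eq. (4). The third moment is

$$
M_3=\frac4m\int_0^\infty\left(-u'+\frac{\kappa u}{r}\right)V'u\,dr
=\frac2m\left[\langle V''\rangle+2\kappa\left\langle\frac{V'}r\right\rangle\right]. \tag{A3}
$$

The boundary term in the integration by parts vanishes because $V'u^2=O(r^{2L})$. In the combination $(L+1)M_3^-+LM_3^+$, the terms in $\langle V'/r\rangle$ cancel, which proves Eq. (5).

Finally, the first relation in Eq. (A1) also holds for $S$ states, with $\kappa=1$. We apply it to $u_{jS}$, take the scalar product with $ru_{iS}$, and symmetrize in $i$ and $j$. The result is

$$
m\langle ru_{iS}|H_1-\bar a_{ij}|ru_{jS}\rangle=\int_0^\infty\left[-r(u_{iS}u_{jS})'+2u_{iS}u_{jS}\right]dr=3\delta_{ij}. \tag{A4}
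$$
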